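\documentclass[11pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\GOE}{\mathrm{GOE}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bl}{\bar\lambda}
\newcommand{\bp}{\bar p}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
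\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp noise sensitivity of eigenvectors: Arbitrary resampling patterns, exact thresholds, and the critical window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhu and Kunisky (2026) proved that the $\alpha$th eigenvector of an $n\times n$ generalized Wigner matrix decorrelates when randomly chosen small blocks of entries are resampled, provided that the number of resampled entries exceeds $k_*=n^{5/3}\min\{\alpha,n+1-\alpha\}^{-2/3}$ by a factor $(\log n)^{C\log\log n}$. They asked whether, for the top eigenvector, every deterministic set of $k\gg n^{5/3}$ entries has the same effect. We show that it does, and we determine the threshold for every eigenvector and every set $A$ of entries: the mean squared overlap tends to $0$ if and only if $|A|/k_*\to\infty$, and to $1$ if and only if $|A|/k_*\to0$. The entries need not have densities. We also show that the overlap inside the critical window is universal. If the eigenvector lies outside the bulk, or if $A$ has $o(n)$ entries in each row, then the overlap is asymptotically that of the Gaussian Ornstein-Uhlenbeck process at an explicit time determined by the row densities of $A$. The proofs rest on a version of Chatterjee's variance identity that holds for one matrix entry at a time.
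\end{abstract}

\tableofcontents

\section{Introduction}

A function of many independent inputs is \emph{noise sensitive} if refreshing a small fraction of the inputs makes its value nearly uncorrelated with the original one. Eigenvectors of random matrices are a basic example. Write $\lambda_1(X)\ge\dots\ge\lambda_n(X)$ for the eigenvalues of a symmetric matrix $X$, write $v_1(X),\dots,v_n(X)$ for corresponding orthonormal eigenvectors, and put $\hat\alpha=\min\{\alpha,n+1-\alpha\}$.

As part of his theory of superconcentration and chaos, Chatterjee \cite{Cha} showed that the top eigenvector of a Gaussian matrix decorrelates after time $t\gg n^{-1/3}$ of the Ornstein-Uhlenbeck (OU) process. Bordenave, Lugosi, and Zhivotovskiy \cite{BLZ} resampled $k$ uniformly random entries of a Wigner matrix. They proved that $v_1$ decorrelates if $k\gg n^{5/3}$ and barely moves if $k\le n^{5/3}(\log n)^{-C\log\log n}$. Their heuristic is that each resampled entry moves an eigenvalue by about $1/n$ with a random sign, and that the eigenvector changes once the total displacement $\sqrt k/n$ reaches the eigenvalue spacing. At index $\alpha$ the spacing is of order $n^{-1/6}\hat\alpha^{-1/3}$, which predicts the threshold
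\[
k_*=k_*(n,\alpha):=n^{5/3}\hat\alpha^{-2/3}.
\]

Zhu and Kunisky \cite{ZK} proved decorrelation at every index when $k\gg k_*(\log n)^{C\log\log n}$, for generalized Wigner matrices whose entries have densities. (Their extra factor is constant when $\hat\alpha=1$.) They also allowed the entries to be resampled in uniformly random blocks of size at most $n^\delta$, for a small $\delta>0$. Since the heuristic ignores the positions of the resampled entries, they raised the following problem.

\begin{question}[{\cite[Question 1.1]{ZK}}]\label{q}
Does the top eigenvector of a Wigner matrix decorrelate under the resampling of every deterministic set of $k\gg n^{5/3}$ entries?
\end{question}

\paragraph{Overview of main results}
First, we answer Question~\ref{q} affirmatively, for all eigenvectors of all sub-Gaussian generalized Wigner matrices, including those with discrete entries. Second, we show that $k_*$ is the exact threshold. There is no logarithmic loss, eigenvectors are stable below the threshold, and at the threshold the overlap stays away from both $0$ and $1$. Third, we identify the overlap at the threshold with that of the Gaussian OU process. For the top eigenvector, this last result covers every pattern of $o(n^2)$ entries.

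\subsection{Main results}

\begin{definition}[Generalized Wigner matrix]\label{def:gw}
A random real symmetric $n\times n$ matrix $X$ is a \emph{(sub-Gaussian) generalized Wigner matrix} with parameters $c_1,c_2,c_3>0$ if the entries $(X_{ij})_{i\le j}$ are independent and centered, $\|X_{ij}\|_{\psi_2}\le c_3$, and the variances $\sigma_{ij}^2=\EE X_{ij}^2$ satisfy $c_1\le\sigma_{ij}^2\le c_2$ and $\sum_j\sigma_{ij}^2=n$.
\end{definition}

This is \cite[Definition 1.3]{ZK} without the density assumption. The parameters do not depend on $n$. The Gaussian orthogonal ensemble $\GOE(n)$, with variances $1+\One\{i=j\}$, is an example after multiplication by $\sqrt{n/(n+1)}$. If eigenvalues coincide, the eigenvectors are chosen by any fixed measurable rule. We will see that $\lambda_\alpha$ is simple with probability $1-o(1)$.

\subsubsection{Resampling an arbitrary pattern}

A \emph{pattern} is a symmetric set $A\subseteq[n]\times[n]$. The matrix $X^A$ agrees with an independent copy of $X$ on $A$, and with $X$ elsewhere.

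\begin{theorem}\label{thm:main}
Let $X$ be a generalized Wigner matrix, let $\alpha=\alpha(n)\in[n]$, and let $A=A(n)$ be any deterministic pattern. Then, as $n\to\infty$,
\begin{align*}
\EE\big[\langle v_\alpha(X),v_\alpha(X^A)\rangle^2\big]\to0&\quad\text{if and only if}\quad |A|/k_*\to\infty,\\
\EE\big[\langle v_\alpha(X),v_\alpha(X^A)\rangle^2\big]\to1&\quad\text{if and only if}\quad |A|/k_*\to0.
\end{align*}
\end{theorem}

\subsubsection{The critical window}

\begin{definition}[Matrix OU process]
We write $W(t)$ for the stationary centered Gaussian process of symmetric matrices whose entries on and above the diagonal are independent and satisfy $\EE W_{ij}(s)W_{ij}(t)=(1+\One\{i=j\})e^{-|s-t|}$.
\end{definition}

\begin{theorem}\label{thm:window}
In the setting of Theorem~\ref{thm:main}, define the row densities and the effective time of $A$ by
\[
r_i=\frac1n\sum_{j:\,(i,j)\in A}\sigma_{ij}^2,\qquad t_A=\frac1n\sum_{i=1}^nr_i(1-r_i).
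\]
Suppose that $|A|=o(n^2)$, and that $\hat\alpha=o(n)$ or $\max_ir_i=o(1)$. Then
\[
\EE\big[\langle v_\alpha(X),v_\alpha(X^A)\rangle^2\big]=\EE\big[\langle v_\alpha(W(0)),v_\alpha(W(t_A))\rangle^2\big]+o(1).
\]
\end{theorem}

The shape of $A$ therefore matters, but only through a constant factor. Suppose that all variances equal $1$. A pattern with $o(n)$ entries in each row has $t_A\sim|A|/n^2$, while a union of complete rows and columns has $t_A\sim|A|/(2n^2)$.

\subsubsection{Ornstein-Uhlenbeck and block dynamics}

We also sharpen each of the three main theorems of \cite{ZK}. Consider a partition of $[n]\times[n]$ into symmetric blocks, each with between $\nu/2$ and $\nu$ elements. The admissible partitions of \cite{ZK} have this property. All parameters below may depend on $n$, and ``overlap'' means the mean squared overlap of the $\alpha$th eigenvectors.

\begin{cor}\label{cor:dyn}
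\begin{enumerate}
\item[(a)] The overlap of $W(0)$ and $W(t)$ tends to $0$ if and only if $t\hat\alpha^{2/3}n^{1/3}\to\infty$, and to $1$ if and only if $t\hat\alpha^{2/3}n^{1/3}\to0$.
\item[(b)] Let $A$ be a union of $k$ blocks, chosen in any way independent of the entries. For any $\nu$, the overlap of $X$ and $X^A$ tends to $0$ if and only if $k\nu/k_*\to\infty$, and to $1$ if and only if $k\nu/k_*\to0$.
\item[(c)] Give each block of $W(0)$ an independent Poisson clock of rate $\eta$, and at each ring advance the entries of that block by time $\tau$ along the OU process. If $\nu(1\wedge\tau)=O(n)$ and $\eta t(1\wedge\tau)\hat\alpha^{2/3}n^{1/3}\to\infty$, then the overlap between times $0$ and $t$ tends to $0$.
\end{enumerate}
\end{cor}

These statements correspond to Theorems 1.7, 1.15, and 1.12 of \cite{ZK}. Besides removing the logarithmic factor, part (c) replaces $(1\wedge\tau)^2$ by $1\wedge\tau$ and needs no upper bound on $t$.

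\begin{remark}[What is not proved]
Our results are limit theorems, without rates. For a bulk eigenvector and a pattern that contains a positive fraction of some row, we show that the overlap in the critical window is nondegenerate, but we do not identify it. Like \cite{ZK}, we assume that the rows of the variance matrix have equal sums.
\end{remark}

\subsection{Proof techniques}

Resample each entry $e$ with its own probability $p_e$, and let $C_f(p)$ be the correlation of a function $f$ before and after resampling. The derivative of $C_f$ in $p_{ij}$ measures the correlation of the single partial derivative $\partial_{ij}f$. If $f$ is an eigenvalue, this is essentially $\EE[v_iv_jv_i'v_j']$, where $v$ and $v'$ are the two eigenvectors. The overlap is the sum of these terms over \emph{all} $(i,j)$, whereas a pattern $A$ gives access only to the terms with $(i,j)\in A$.

We show that each single term already determines the whole sum. The reason is that the pair of eigenvectors is asymptotically invariant under rotations of boundedly many coordinates, although the matrix has no such symmetry. This gives a \emph{local variance identity} (Proposition~\ref{prop:identity}), which says that $\partial C_f/\partial p_e$ is an explicit multiple of the overlap. Since $C_f$ is bounded, a large amount of noise forces the overlap to be small. Moreover, $C_f$ is nearly constant along paths that move noise from one place to another, which leads to Theorem~\ref{thm:window}.

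To avoid logarithms, we do not take $f=\lambda_\alpha$, whose variance in the bulk does exceed the squared spacing by a factor of order $\log n$. We instead use a truncation of the difference between $\lambda_\alpha$ and the average of the next $L$ eigenvalues. This difference fluctuates on the scale of the spacing, and its gradient is within $L^{-1/2}$ of $v_\alpha v_\alpha^\top$.

\paragraph{Comparison with previous techniques}
Variance identities are the basic tool of \cite{Cha,BLZ}, and reaching every eigenvector through $\nabla\lambda_\alpha=v_\alpha v_\alpha^\top$ is the idea of \cite{ZK}. In those works all entries are equally likely to be perturbed, so the full sum over $(i,j)$ appears automatically. Cipolloni, Erd\H{o}s, Henheik, and Kolupaiev \cite{CEHK} proved decorrelation of bulk eigenvectors under deterministic deformations, up to factors $n^\epsilon$.

Several of our tools are adapted from elsewhere. Lemma~\ref{lem:eth} is a weak two-matrix form of eigenstate thermalization, and bounding overlaps by a product of two resolvents follows \cite{CES}. Exact permutation invariance has been used to study eigenvectors in \cite{BKY,HK}. Our cutoff on inverse squared gaps is that of Tao and Vu \cite{TV}, approximate moment matching follows \cite{EYYb}, and the interpolation between entry laws follows \cite{KY}. The deepest external input is the homogenization theorem of Landon and Xian \cite{LX}, which extends a result of Bourgade \cite{Bou} to the whole spectrum.

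\subsection{Organization}
Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:spacing} controls eigenvalue spacings at a prescribed index, using a GOE estimate proved in Appendix~\ref{app}. Section~\ref{sec:inv} proves approximate rotation invariance. Section~\ref{sec:identity} proves stability, the local variance identity, and sensitivity. Section~\ref{sec:window} treats the critical window and completes the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We work with $H=X/\sqrt n$, which we also call a generalized Wigner matrix. A \emph{position} is a set $e=\{i,j\}$, so $|e|\in\{1,2\}$. We write $h_e=h_{ij}$ for the entry and $s_e=s_{ij}$ for its variance. The matrix $V_e$ has ones at $(i,j)$ and $(j,i)$ and zeros elsewhere, $\partial_e$ is the derivative in direction $V_e$, and $H^{e,x}$ is $H$ with $h_e$ replaced by $x$. We put $P_\beta=v_\beta v_\beta^\top$. Primes mark quantities belonging to a second matrix $H'$. The $L^m$ norm of a random variable is $\|\cdot\|_m$, with the Frobenius norm $\|\cdot\|_F$ used for matrix values.

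Let $\varrho$ be the semicircle density and define $\bl_\beta$ by $n\int_{\bl_\beta}^2\varrho=\beta-\frac12$. Put
\[
\rho_\beta=(\hat\beta/n)^{1/3},\qquad \Delta_\beta=\frac1{n\rho_\beta},\qquad \rho=\rho_\alpha,\qquad\Delta=\Delta_\alpha,
\]
so that $k_*=n/\rho^2$. Since $\Delta_\gamma\ge(1+|\beta-\gamma|)^{-1/3}\Delta_\beta$, we have for $\beta<\gamma$
\begin{equation}\label{eq:classical}
\bl_\beta-\bl_\gamma\asymp\sum_{\beta\le\mu<\gamma}\Delta_\mu\gtrsim\frac{\gamma-\beta}n+(\gamma-\beta)^{2/3}(\Delta_\beta+\Delta_\gamma).
\end{equation}
Replacing $X$ by $-X$, we assume $\alpha=\hat\alpha$. Passing to subsequences, we assume that either $\rho\to0$ or $\rho\asymp1$.

An event holds \emph{with overwhelming probability} if it fails with probability $O(n^{-D})$ for every $D$. We write $\xi\prec\zeta$ or $\xi=O_\prec(\zeta)$ if $|\xi|\le n^\epsilon\zeta$ with overwhelming probability for every $\epsilon>0$. Whenever we take expectations of such bounds, the variables have polynomially bounded moments, so the exceptional events are negligible. All generalized Wigner matrices below have parameters controlled by those of $X$. Estimates are uniform over these matrices, over positions, and over the noise profiles defined next. We fix a smooth $\chi:\RR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

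\subsection{Noise operators}

A \emph{noise profile} is a family $p=(p_e)$ of numbers in $[0,1]$. The matrix $H^p$ is obtained by resampling each $h_e$ independently with probability $p_e$. For a square-integrable scalar or matrix function $F$ with Hoeffding decomposition $F=\sum_\sS F_\sS$, indexed by sets of positions, let
\begin{equation}\label{eq:hoeffding}
C_F(p):=\EE\langle F(H),F(H^p)\rangle=\sum_\sS\|F_\sS\|_2^2\prod_{e\in\sS}(1-p_e).
\end{equation}
Thus $C_F$ is non-increasing in each $p_e$. Both $C_F(p)$ and $C_F(0)-C_F(p)$ are non-negative quadratic forms in $F$, bounded by $\|F\|_2^2$. Put $(p\oplus p')_e=1-(1-p_e)(1-p_e')$ and $D_eF=F-\EE_eF$, where $\EE_e$ integrates out $h_e$. From \eqref{eq:hoeffding},
\begin{gather}
0\le C_F(p)-C_F(p\oplus p')\le C_F(0)-C_F(p')\le\sum_ep_e'\|D_eF\|_2^2,\label{eq:ES}\\
\frac{\partial C_F}{\partial p_e}(p)=-C_{D_eF}(p|_{p_e=0}).\label{eq:dp}
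\end{gather}
If $F_1$ does not depend on $h_e$, then $C_{h_eF_1}(p|_{p_e=0})=s_eC_{F_1}(p)$. We set
\[
q(p)=C_{P_\alpha}(p),\qquad r_i(p)=\sum_jp_{ij}s_{ij},\qquad\theta(p)=\rho^2\sum_ir_i,\qquad t(p)=\frac1n\sum_ir_i(1-r_i).
\]
For $p=\One_A$, the quantity $q(p)$ is the overlap in Theorem~\ref{thm:main}, $\theta(p)\asymp|A|/k_*$, and $t(p)=t_A$. We call $p$ \emph{sparse} if $\sum_ir_i\le n^{3/4}$. This holds for large $n$ if $\theta(p)=O(1)$, because $\rho\ge n^{-1/3}$.

Let $H_*$ be the GOE normalized to have variances $s^*_{ij}=(1+\One\{i=j\})/(n+1)$, and put $\bp_e=s_e^*/s_e$. For small $u\ge0$, the profile $u\bp$ has all $r_i=u$. We write $(H_*,H_*^{(u)})$ for a jointly Gaussian pair of copies of $H_*$ with entrywise correlation $1-u$, and $q_*(u)$ for the mean squared overlap of their $\alpha$th eigenvectors.

\subsection{Local law, rigidity, and delocalization}

Let $G(z)=(H-z)^{-1}$, and let $m(z)$ be the Stieltjes transform of $\varrho$. Recall that $z+m=-1/m$ and $|m|<1$, and that $\Im m(E+\ii\eta)\asymp\sqrt{2-|E|+\eta}$ for $|E|\le2$ and $0<\eta\le1$.

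\begin{theorem}[{\cite[Theorems 2.1 and 2.2]{EYY}, \cite[Theorem 1.7]{AEK}}]\label{thm:local}
Fix $\epsilon>0$. Simultaneously for $z=E+\ii\eta$ with $|E|\le3$ and $n^{-1+\epsilon}\le\eta\le1$, and for any deterministic weights $|w_i|\le1$,
\begin{equation}\label{eq:local}
G_{ij}-m\One\{i=j\}\prec\sqrt{\frac{\Im m}{n\eta}}+\frac1{n\eta},\qquad\frac1n\sum_iw_i(G_{ii}-m)\prec\frac1{n\eta}.
\end{equation}
Moreover, $\lambda_\beta-\bl_\beta\prec\Delta_\beta$ for all $\beta$ (rigidity).
\end{theorem}

The first bound in \eqref{eq:local} also holds simultaneously for all $H^{e,x}$ with $|x|\le n^{-1/2}\log n$, since a resolvent expansion changes each $G_{ij}$ by $O_\prec(n^{-1/2})$. This range of $x$ contains $h_e$ with overwhelming probability, and it is the only range we use. A unit eigenvector with eigenvalue $\lambda$ satisfies $v_i^2\le\eta\Im G_{ii}(\lambda+\ii\eta)$. Hence, by a diagonal argument, there is a sequence $\ell=n^{o(1)}$ with $\ell\to\infty$ such that, with overwhelming probability,
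\begin{equation}\label{eq:deloc}
n\|v\|_\infty^2\le\ell\quad\text{for every unit eigenvector $v$ of every $H^{e,x}$.}
\end{equation}
On this event each eigenvalue of $H^{e,x}$ is $(2\ell/n)$-Lipschitz in $x$, so rigidity holds for $H^{e,x}$ too. We put $M_0=\ell^{100}=n^{o(1)}$.

\subsection{Differentiating eigenvalues and eigenvectors}

Fix an integer $L\ge1$ and let $\sI=\{\alpha,\dots,\alpha+L\}$. Constants may depend on $L$. For $\beta\in\sI$ with $\lambda_\beta$ simple, define (suppressing $\beta$)
\[
R=\sum_{\gamma\ne\beta}\frac{P_\gamma}{\lambda_\gamma-\lambda_\beta},\qquad K_0=-nP_\beta,\qquad K_1=R,\qquad K_r=n\Delta^rR^r\quad(r\ge2),\qquad k_r=\frac1n\Tr K_r.
\]
The first two traces play special roles:
\[
Z_\beta=k_1=\frac1n\sum_{\gamma\ne\beta}\frac1{\lambda_\gamma-\lambda_\beta},\qquad Q_\beta=k_2=\sum_{\gamma\ne\beta}\frac{\Delta^2}{(\lambda_\gamma-\lambda_\beta)^2}.
\]
We set $Q_\beta=\infty$ if $\lambda_\beta$ is not simple. With $N_1=K_1$ and $N_r=\rho K_r$ for $r\ne1$, the Laurent expansion of the resolvent at $\lambda_\beta$ is $G(z)=\sum_{r\ge0}N_r((z-\lambda_\beta)/\Delta)^{r-1}$. Comparing coefficients in $\partial_eG=-GV_eG$ gives
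\begin{equation}\label{eq:deriv}
\begin{gathered}
\partial_e\lambda_\beta/\Delta=-\Tr N_0V_e,\qquad\partial_eN_r=-\sum_{a+b=r+1}N_aV_eN_b-r(\Tr N_0V_e)N_{r+1},\\
\partial_ek_r=-r\rho^{\One\{r=1\}}\big(\Tr N_{r+1}V_e+k_{r+1}\Tr N_0V_e\big)\quad(r\ge1).
\end{gathered}
\end{equation}
In particular, $\partial_eP_\beta=-RV_eP_\beta-P_\beta V_eR$.

\begin{definition}[Local observable]
The \emph{spectral variables} of a matrix are the $k_r$ and the differences $(\lambda_\beta-\lambda_\gamma)/\Delta$, for $\beta,\gamma\in\sI$. Its \emph{basic variables} are these together with the entries of the $K_r$. A \emph{local observable} $\Phi(H,H')$ is a smooth function of boundedly many basic variables of $H$ and $H'$, with $r$ bounded, such that:
\begin{enumerate}
\item the function and each of its derivatives are bounded by polynomials independent of $n$;
\item for each eigenvalue involved, the corresponding $Q_\beta$ or $Q_\beta'$ is among the variables, and the function vanishes when this variable is at least $2M_0$.
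\end{enumerate}
We call $\Phi$ \emph{spectral} if it involves only spectral variables.
\end{definition}

By the second condition, $\Phi$ extends by zero to a smooth function of all pairs of symmetric matrices.

\begin{lemma}\label{lem:obs}
On the event $Q_\beta\le2M_0$ we have $\bl_\gamma-\bl_\beta\prec|\lambda_\gamma-\lambda_\beta|$ for all $\gamma$, and
\begin{equation}\label{eq:weights}
K_r=\sum_\gamma a_\gamma\,nP_\gamma\quad\text{with}\quad a_\gamma\prec\frac1{1+|\gamma-\beta|}.
\end{equation}
A local observable and its derivatives of any fixed order in the entries are local observables and are $O_\prec(1)$. For a spectral observable, derivatives of positive order are $O_\prec(\rho)$. These bounds also hold at $(H^{e,x},H'^{\,e,x'})$.
\end{lemma}

\begin{proof}
If $|\gamma-\beta|\ge n^\epsilon$, then rigidity and \eqref{eq:classical} give $|\lambda_\gamma-\lambda_\beta|\ge\frac12|\bl_\gamma-\bl_\beta|$. For the other $\gamma\neq\beta$ we have $|\bl_\gamma-\bl_\beta|\le n^{2\epsilon}\Delta$ and $|\lambda_\gamma-\lambda_\beta|\ge\Delta/\sqrt{2M_0}$. This proves the first claim, and \eqref{eq:weights} follows from \eqref{eq:classical}. By \eqref{eq:deloc} and rigidity, all basic variables are then $O_\prec(1)$.

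If $r\ne1$, each term of $\partial_eN_r$ in \eqref{eq:deriv} contains some $N_a$ with $a\ne1$, hence a factor $\rho$. So the derivative of a basic variable is a polynomial in basic variables with bounded coefficients. For a spectral variable the coefficients are $O(\rho)$. The remaining claims follow by the chain rule.
\end{proof}

If $\Phi$ is a local observable of $H$ alone, Taylor's theorem gives $D_e\Phi=h_e\partial_e\Phi(H^{e,0})+O_\prec(1/n)$ and $\partial_e\Phi(H^{e,0})=\partial_e\Phi(H)+O_\prec(n^{-1/2})$. Thus \eqref{eq:dp} becomes
\begin{equation}\label{eq:dploc}
\frac{\partial C_\Phi}{\partial p_e}(p)=-s_e\big(C_{\partial_e\Phi}(p)+o(1)\big).
\end{equation}

\section{Eigenvalue spacing at a prescribed index}\label{sec:spacing}

A threshold without logarithms requires gap estimates up to constants, at every single index. We prove these for the GOE in Appendix~\ref{app} and transfer them here.

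\begin{lemma}\label{lem:goe}
For $H_*$, all large $n$, all $\beta<n$, and all $\delta>0$, the gap $g_\beta=\lambda_\beta-\lambda_{\beta+1}$ satisfies $\EE g_\beta\le C\Delta_\beta$ and $\PP(g_\beta\le\delta\Delta_\beta)\le C\delta$.
\end{lemma}

\begin{theorem}[{\cite[Theorem 1.2]{LX}}]\label{thm:LX}
Let $x(t)$ and $y(t)$ solve
\[
dx_\beta=\sqrt{2/n}\,dB_\beta+\Big(\frac1n\sum_{\gamma\ne\beta}\frac1{x_\beta-x_\gamma}-\frac{x_\beta}2\Big)dt
\]
with the same Brownian motions, starting from the spectra of two independent generalized Wigner matrices. Then, for all $\beta\in[n]$ and $t\in(0,1)$,
\[
x_\beta(t)-y_\beta(t)=\frac1n\sum_\gamma\mathcal K_t(\bl_\gamma,\bl_\beta)\big(x_\gamma(0)-y_\gamma(0)\big)+O_\prec\Big(\frac1{n^2t\rho_\beta(t+\rho_\beta)^2}\Big),
\]
where $\mathcal K_t(a,b)=2\sinh(t/2)\big/\big(a^2+b^2-2ab\cosh(t/2)+4\sinh^2(t/2)\big)$.
\end{theorem}

In \cite{LX} the kernel appears as $e^{-t/2}\Im[(a-b^t)^{-1}]/\Im m(b^t)$ with $b^t=b\cosh(t/2)+\ii\sqrt{4-b^2}\sinh(t/2)$. This equals $\mathcal K_t(a,b)$ because $\Im m(b^t)=\frac12e^{-t/2}\sqrt{4-b^2}$.

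\begin{prop}\label{prop:compare}
If $\Phi$ is a spectral local observable and $0\le u=O(1/(n\rho^2))$, then
\[
\EE\Phi(H,H^{u\bp})=\EE\Phi(H_*,H_*^{(u)})+O(n^{-1/20}).
\]
\end{prop}

\begin{proof}
\emph{Step 1: Adding a Gaussian component.} Let $\kappa=n^{-1/10}$, so that $u\le\kappa$, and put $\kappa_e=\kappa\bp_e$. Let $b_e$ be independent Bernoulli variables with means $(1-\kappa_e)^3$, and let $Y$ have entries $h_eb_e/(1-\kappa_e)$. These have variance $s_e-\kappa s_e^*$, the same third moment as $h_e$, and fourth moment $\EE h_e^4+O(\kappa n^{-2})$. In particular, $H_0=Y/\sqrt{1-\kappa}$ is a generalized Wigner matrix. With independent copies $W_0,W_1,W_2$ of $H_*$, define
\begin{equation}\label{eq:branch}
\widehat H_k=\sqrt{1-\kappa}\,H_0+\sqrt{\kappa-u}\,W_0+\sqrt u\,W_k,\qquad k=1,2.
\end{equation}
At each position, the joint moments of $(\widehat H_1,\widehat H_2)$ and $(H,H^{u\bp})$ agree up to order two. They differ by $O(un^{-3/2})$ at order three and by $O(\kappa n^{-2})$ at order four. Exchange the positions one at a time, expanding $\Phi$ to fourth order. All intermediate matrices are generalized Wigner matrices, so Lemma~\ref{lem:obs} gives
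\[
\EE\Phi(H,H^{u\bp})-\EE\Phi(\widehat H_1,\widehat H_2)\prec n^2\rho\big(un^{-3/2}+\kappa n^{-2}+n^{-5/2}\big)\lesssim n^{-1/10}.
\]
Here we used $n^{1/2}\rho u\lesssim1/(n^{1/2}\rho)\le n^{-1/6}$.

\emph{Step 2: Coupling.} Up to a deterministic factor $1+O(1/n)$, the two spectra in \eqref{eq:branch} have the following joint law. Run the dynamics of Theorem~\ref{thm:LX} from the spectrum of $H_0$ until a time $t\sim\kappa$, using two families of Brownian motions that agree up to a suitable time and have independent increments afterwards. Starting instead from an independent copy of $H_*$ gives the spectra of $(H_*,H_*^{(u)})$, up to the same factor. Use the same Brownian motions for both starting points, and apply Theorem~\ref{thm:LX} to each branch.

On $[-2,2]^2$ the denominator of $\mathcal K_t$ is at least $4(\cosh(t/2)-1)^2$, so $|\partial_b\mathcal K_t|\lesssim t^{-7}$. By rigidity, $\frac1n\sum_\gamma|x_\gamma(0)-y_\gamma(0)|\prec1/n$. Hence, on each branch, the gaps at index $\gamma$ of the two coupled spectra differ by $O_\prec(\Delta_\gamma/(nt^7))=O_\prec(n^{-3/10}\Delta_\gamma)$.

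Suppose that $Q_\beta\le2M_0$ for one of the two spectra. By \eqref{eq:classical} and Lemma~\ref{lem:obs}, all differences $\lambda_\gamma-\lambda_\beta$ then agree up to factors $1+O_\prec(n^{-3/10})$. By \eqref{eq:weights}, the spectral variables agree up to $O_\prec(n^{-3/10})$. So either both values of $\Phi$ vanish, or they differ by $O_\prec(n^{-3/10})$.
\end{proof}

\begin{prop}\label{prop:tight}
For any generalized Wigner matrix and $\beta\in\sI$:
\begin{enumerate}
\item[(a)] $\PP(Q_\beta>M)\le CM^{-1/2}$ for $1\le M\le M_0$;
\item[(b)] $(\lambda_\alpha-\lambda_{\alpha+L})/\Delta$ is tight as $n\to\infty$;
\item[(c)] $Z_\beta$ is tight as $n\to\infty$, and $Z_\beta\to-1$ in probability if $\rho\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
First consider $H_*$, for which (b) follows from Lemma~\ref{lem:goe}. For (a), take the $2^k$ gaps nearest to $\lambda_\beta$ on one side, if there are that many. By Lemma~\ref{lem:goe} and Markov's inequality, outside an event of probability $C\delta2^{-k/12}$, at least half of them satisfy $g_\gamma\ge\delta2^{-k/12}\Delta_\gamma\gtrsim\delta2^{-5k/12}\Delta$. Then $|\lambda_{\beta\pm2^k}-\lambda_\beta|\gtrsim\delta2^{7k/12}\Delta$. So, with probability $1-O(\delta)$, we have $Q_\beta\lesssim\delta^{-2}\sum_k2^{k-7k/6}\lesssim\delta^{-2}$.

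For (c), the ordered eigenvalues have density proportional to $e^{-\sH}$, where $\sH=\frac{n+1}4\sum_\gamma\lambda_\gamma^2-\sum_{\gamma<\mu}\log(\lambda_\gamma-\lambda_\mu)$. Write $\partial=\partial/\partial\lambda_\beta$ and $\phi=\chi(Q_\beta/M)$, with $M$ fixed. Then
\[
\partial\sH=\tfrac{n+1}2\lambda_\beta+nZ_\beta,\qquad\partial^2\sH=\tfrac{n+1}2+Q_\beta/\Delta^2,\qquad|\partial\phi|\le C_M/\Delta.
\]
Integration by parts gives $\EE\phi^2(\partial\sH)^2=\EE\phi^2\partial^2\sH+2\EE\phi\,\partial\phi\,\partial\sH$. By Cauchy-Schwarz, $\EE\phi^2(\partial\sH)^2\le C_M\Delta^{-2}$, that is, $\EE\phi^2(Z_\beta+\frac{n+1}{2n}\lambda_\beta)^2\le C_M\rho^2$. This proves (c), given (a) and the fact that $\lambda_\beta\to2$ when $\rho\to0$.

For general $H$, apply Proposition~\ref{prop:compare} with $u=0$. The observable $\chi(Q_\beta/M)$ transfers (a), because $M_0=n^{o(1)}$. Smooth functions of the variables in (b) and (c), multiplied by $\prod_{\beta\in\sI}\chi(Q_\beta/M_0)$, then transfer (b) and (c).
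\end{proof}

\section{Approximate rotation invariance}\label{sec:inv}

\begin{definition}[Coupled pair]
Two generalized Wigner matrices $H,H'$ with the same variances form a \emph{coupled pair} if the pairs $(h_e,h'_e)$ are independent over $e$ and the \emph{defects} $d_e=s_e-\EE h_eh_e'\ge0$ satisfy $\sum_{i,j}d_{ij}\le n^{3/4}$.
\end{definition}

Examples are $(H,H)$, and $(H,H^p)$ for sparse $p$, for which $d_e=p_es_e$.

\subsection{Thermalization for a coupled pair}

\begin{lemma}\label{lem:eth}
Let $(H,H')$ be a coupled pair, and let $B$ be a deterministic real diagonal matrix with $\Tr B=0$ and $\|B\|\le1$. Then $\EE\langle v_\beta,Bv'_\gamma\rangle^2\prec n^{-1/40}$ for all $\beta,\gamma\in[n]$.
\end{lemma}

\begin{proof}
Let $\Lambda=n^{1/10}$ and $\mu=\Lambda/n$. Choose $z=\bl_\beta+\ii\eta$ with $\eta\Im m(z)=\mu$, and similarly $z'=\bl_\gamma+\ii\eta'$. Then $\mu\le\eta\lesssim\mu^{2/3}$ and $\eta\gtrsim\Lambda^{2/3}\Delta_\beta$. Write $G=G(z)$, $G'=G'(z')$, $m=m(z)$, and $m'=m(z')$. By \eqref{eq:local}, both resolvents satisfy
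\begin{equation}\label{eq:apriori}
G_{ab}-m\One\{a=b\}\prec\frac{\sqrt\Lambda}{n\eta}\le\Lambda^{-1/2},\qquad\eta^2\sum_b|G_{ab}|^2\prec\mu,\qquad\frac1n\sum_aw_a(G_{aa}-m)\prec\Lambda^{-1}.
\end{equation}
Let $U=\eta\eta'GBG'$, so that $U_{ab}\prec\mu$, and put
\[
\Xi=\|U\|_F^2=\eta\eta'\Tr(\Im G\,B\Im G'\,B).
\]
By rigidity, $\langle v_\beta,Bv_\gamma'\rangle^2\le4\Xi$ with overwhelming probability. Also, $\Xi$ is a linear combination of the four traces $\Tr BU$ obtained by replacing $z$ or $z'$ by their conjugates. These replacements change neither $\|U\|_F$ nor \eqref{eq:apriori}, and the argument below applies to each.

Let $S=(s_{ij})$, let $b$ be the diagonal of $B$, and put $x=(1-mm'S)^{-1}b$. The matrix $S$ is doubly stochastic with entries at least $c/n$, so it contracts the supremum norm of vectors with zero sum by the factor $1-c$. Hence $\|x\|_\infty\le C$.

For a deterministic diagonal $D$, let $Y=\eta\eta'GDG'$. Then $zY_{ii}+\eta\eta'D_{ii}G'_{ii}=\sum_kh_{ik}Y_{ki}$. Multiply this by a smooth function $J(H,H')$ and take expectations. Put $c_e=s_e-d_e$. By Taylor's theorem, $\EE[h_e\Psi]=\EE[(s_e\partial_e+c_e\partial_e')\Psi]$, up to $O_\prec(n^{-3/2})$ times a bound on the second derivatives of $\Psi$. Using $\partial_eY=-GV_eY$, $\partial'_eY=-YV_eG'$, and $z+m=-1/m$, we obtain an expression for $\EE J(Y_{ii}-mm'\sum_ks_{ik}Y_{kk})$. Summing it against $x_i$ gives
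\begin{equation}\label{eq:loop}
\EE[J\Tr BY]=m\sum_ix_i\,\EE\Big[J\sE_i-\sum_kY_{ki}(s_{ik}\partial_{ik}+c_{ik}\partial'_{ik})J\Big]+\mathrm{Rem},
\end{equation}
where
\begin{align*}
\sE_i=\eta\eta'D_{ii}G'_{ii}+\sum_k\Big[&s_{ik}(G_{kk}-m)Y_{ii}+s_{ik}(G'_{ii}-m')Y_{kk}\\
&-d_{ik}G'_{ii}Y_{kk}+(s_{ik}G_{ki}+c_{ik}G'_{ki})Y_{ki}\Big].
\end{align*}
Suppose that $J$ and its first two derivatives are $O_\prec(J_0)$, and that $Y_{ab}\prec y_{ik}$ for $a,b\in\{i,k\}$, also after the entries at position $\{i,k\}$ are modified. Then
\[
\mathrm{Rem}\prec J_0\Big(n^{-3/2}\sum_{i,k}y_{ik}+n^{-1}\sum_iy_{ii}\Big).
\]
The second sum accounts for the terms $k=i$, which $\sE_i$ counts twice. We use \eqref{eq:loop} in two steps.

\emph{Step 1.} Let $D$ be the projection onto coordinate $j$ and let $J=\overline{U_{jj}}$. Then $\Tr BY=U_{jj}$ and $J_0=\mu$. We have $Y_{ab}\prec\mu/n$ if $a,b\ne j$, and $Y_{ab}\prec\mu^{4/3}$ always. The terms of \eqref{eq:loop} with $j\in\{i,k\}$ thus contribute $O_\prec(\mu^{7/3})$. For the other terms, $\partial_{ik}J$ and $\partial_{ik}'J$ contain an off-diagonal resolvent entry, so they are $O_\prec(\Lambda^{-1/2}\mu)$. By \eqref{eq:apriori},
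\[
\EE|U_{jj}|^2\prec\mu^{7/3}+\mu^2\Big(\Lambda^{-1/2}+n^{-1/2}+\frac1n\sum_{i,k}d_{ik}\Big)\lesssim\mu^2\Lambda^{-1/2}.
\]

\emph{Step 2.} Let $D=B$ and $J=1$, so that $Y=U$. The first term of $\sE_i$ contributes $O_\prec(n\mu^{4/3})$. For the next two, use the last bound of \eqref{eq:apriori} in the sum over $k$ and over $i$, respectively. By Step~1, they contribute $O_\prec(\Lambda^{-1}\sum_j\EE|U_{jj}|)=O_\prec(\Lambda^{-1/4})$. The defect term and the remainder contribute $O_\prec(n^{3/4}\mu)$. The last term is at most $\frac Cn(\|G\|_F+\|G'\|_F)\|U\|_F\prec\Lambda^{-1/2}\Xi^{1/2}$. Altogether,
\[
\EE\Xi\prec\Lambda^{-1/4}+\Lambda^{-1/2}(\EE\Xi)^{1/2},
\]
and so $\EE\Xi\prec\Lambda^{-1/4}=n^{-1/40}$.
\end{proof}

\subsection{Replacing rows}

\begin{prop}\label{prop:rows}
Let $T\subseteq[n]$ have bounded size. Let $(H,H')$ and $(\widetilde H,\widetilde H')$ be coupled pairs whose laws agree at all positions disjoint from $T$, and suppose that $|\sum_k(\tilde d_{ak}-d_{ak})|\le n^{-1/8}$ for all $a\in T$. Then every local observable satisfies
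\[
\EE\Phi(H,H')=\EE\Phi(\widetilde H,\widetilde H')+O(n^{-1/100}).
\]
\end{prop}

\begin{proof}
For $y\in[0,1]$, take each position independently from the second pair with probability $y$, and otherwise from the first. This gives a coupled pair, whose expectation we denote by $\EE_y$. The derivative of $\EE_y\Phi$ is a sum, over the $O(n)$ positions meeting $T$, of the effect of exchanging the law at that position. A second-order Taylor expansion and Lemma~\ref{lem:obs} give
\[
\frac d{dy}\EE_y\Phi=\sum_{a\in T}\sum_{k\notin T}\EE_y\Big[\tfrac12(\tilde s_{ak}-s_{ak})(\partial_{ak}+\partial'_{ak})^2\Phi-(\tilde d_{ak}-d_{ak})\partial_{ak}\partial'_{ak}\Phi\Big]+O_\prec(n^{-1/2}).
\]
Fix $a$. By \eqref{eq:deriv}, each derivative introduces exactly one occurrence of the index $k$. Hence each second derivative is a sum of boundedly many terms $\Phi_1K_{kk}$ and $\Phi_1K_{ik}K^\dagger_{kj}$. Here $K$ and $K^\dagger$ are among the matrices $K_r$ and $K_r'$, and neither the local observable $\Phi_1$ nor the indices $i,j$ depend on $k$.

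We may extend the sum to all $k$ at a cost of $O_\prec(1/n)$. Since $\sum_k(\tilde s_{ak}-s_{ak})=0$, we may also assume, at a cost of $O_\prec(n^{-1/8})$, that the coefficients have the form $B_{kk}/n$ for a bounded traceless diagonal $B$. In the notation of \eqref{eq:weights},
\begin{align*}
\frac1n\sum_kB_{kk}K_{kk}&=\sum_\gamma a_\gamma\langle v_\gamma,Bv_\gamma\rangle,\\
\frac1n\sum_kB_{kk}K_{ik}K^\dagger_{kj}&=\sum_{\gamma,\mu}a_\gamma a^\dagger_\mu\,n(v_\gamma)_i(v^\dagger_\mu)_j\,\langle v_\gamma,Bv^\dagger_\mu\rangle.
\end{align*}
By \eqref{eq:weights}, \eqref{eq:deloc}, and Lemma~\ref{lem:eth}, the products of these sums with $\Phi_1$ have expectation $O_\prec(n^{-1/80})$. Now integrate over $y$.
\end{proof}

\begin{cor}\label{cor:inv}
Let $(H,H')$ be a coupled pair and let $T$ be a set of bounded size with $\sum_kd_{ak}\le n^{-1/8}$ for all $a\in T$. If $U$ is an orthogonal matrix acting only on the coordinates in $T$, then every local observable satisfies
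\[
\EE\Phi(UHU^\top,UH'U^\top)=\EE\Phi(H,H')+O(n^{-1/100}).
\]
\end{cor}

\begin{proof}
Replace the entries meeting $T$ by independent Gaussians, the same in both matrices. For $a\in T$ and $k\notin T$, use the variance $|T|^{-1}\sum_{b\in T}s_{bk}$. On $T\times T$, use a multiple of the GOE whose variances sum to $\sum_{a,b\in T}s_{ab}$. All row sums of the variance matrix remain $1$, so this is a coupled pair, and its law is invariant under conjugation by $U$. Apply Proposition~\ref{prop:rows} to $\Phi$ and to its conjugate, which is also a local observable.
\end{proof}

\begin{remark}[Removing the cutoff]\label{rem:cutoff}
A product of at most eight entries of the matrices $nP_\beta$ and $nP'_\beta$, $\beta\in\sI$, becomes a local observable when multiplied by the factors $\chi(Q_\beta/M_0)$ and $\chi(Q'_\beta/M_0)$. By \eqref{eq:deloc} and Proposition~\ref{prop:tight}(a), this changes its expectation by $O(\ell^8M_0^{-1/2})=o(1)$. So the last two results apply to such products with error $o(1)$. They also apply to the overlap, which is the average over $(a,b)$ of $n^2(P_\alpha)_{ab}(P'_\alpha)_{ab}$. The error is still $o(1)$ after $O(\log n)$ successive applications, since the cutoff is removed only at the two ends.
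\end{remark}

\subsection{Moments of entries}

\begin{lemma}\label{lem:mom}
For $\beta\in\sI$ and all $a,b$, we have $\|n(P_\beta)_{ab}\|_8\le C$. For fixed $M$, $m$, and $r\ne1$,
\[
\|\One\{Q_\beta\le M\}(K_r)_{ab}\|_m\le C,\qquad\|\One\{Q_\beta\le M\}(R-Z_\beta I)_{ab}\|_m\le C\rho+o(1),
\]
where now $C$ may depend on $M,m,r$.
\end{lemma}

\begin{proof}
Let $m$ be even, let $K$ be $K_r$ or $R-Z_\beta I$, and let $\phi=\chi(Q_\beta/M)$ with $1\le M\le M_0$. We claim that
\begin{equation}\label{eq:mom}
\mathcal M:=\max_{a,b}\EE\phi K_{ab}^m\le C_m\,\EE\phi\big[(\Tr K/n)^m+(\|K\|_F/n)^m\big]+o(1).
\end{equation}
Take a set $T$ of fixed size $N$ containing a maximizing pair $a,b$, and let $K_T$ be the corresponding submatrix. For a Haar orthogonal $U$ on $\RR^T$,
\[
\EE_U(UK_TU^\top)_{ab}^m\le C_m\big[(\Tr K_T/N)^m+(\|K_T\|_F/N)^m\big],
\]
with $C_m$ independent of $N$. For $a=b$ this follows from the moment bound for a Gaussian quadratic form $g^\top K_Tg$ and the independence of $|g|$ and $g/|g|$. For $a\neq b$ it follows by polarization.

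Multiply by $\phi$ and take expectations. By Corollary~\ref{cor:inv}, the left side becomes $\mathcal M+o(1)$. Each term on the right is an average over $m$-tuples of indices in $T$. Tuples with a repeated index form a fraction at most $m^2/N$, and each contributes at most $\mathcal M$ by H\"older's inequality. By Corollary~\ref{cor:inv} for permutations, a tuple of distinct indices contributes the average over all tuples in $[n]$, up to $o(1)$. Choosing $N$ large in terms of $m$ proves \eqref{eq:mom}.

For $K=K_0$ the bracket in \eqref{eq:mom} equals $2$, and the first claim follows by taking $M=M_0$ and using Remark~\ref{rem:cutoff}. For $r\ge2$ the bracket is at most $2Q_\beta^{rm/2}$. For $K=R-Z_\beta I$ it is at most $(\rho^2Q_\beta)^{m/2}$.
\end{proof}

\section{Stability, sensitivity, and the local variance identity}\label{sec:identity}

\subsection{Stability}

\begin{prop}\label{prop:stable}
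For every $\epsilon>0$ there is $C_\epsilon$ such that $1-C_{P_\beta}(p)\le\epsilon+C_\epsilon\theta(p)$ for all large $n$, all $\beta\in\sI$, and all $p$.
\end{prop}

\begin{proof}
Let $\phi=\chi(Q_\beta/M)$, with $M$ fixed so that $\|(1-\phi)P_\beta\|_2^2\le\epsilon/2$. We have
\[
\|\partial_eP_\beta\|_F^2=2\|RV_ev_\beta\|^2\le4\rho^2\sum_{a,b\in e}n(P_\beta)_{aa}(K_2)_{bb}.
\]
Together with the formula for $\partial_eQ_\beta$ in \eqref{eq:deriv}, this gives $\|\partial_e(\phi P_\beta)\|_F^2\le\rho^2\Theta_e$, where
\[
\Theta_e=2(\partial_e\phi/\rho)^2+8\phi^2\sum_{a,b\in e}n(P_\beta)_{aa}(K_2)_{bb}
\]
is a local observable that does not involve $K_1$. By Lemma~\ref{lem:mom}, $\EE\Theta_e\le C_M$. By Lemma~\ref{lem:obs}, $\Theta_e(H^{e,x})=\Theta_e(H^{e,0})+O_\prec(n^{-1/2})$, and $H^{e,0}$ is independent of $h_e$. Hence
\[
\|D_e(\phi P_\beta)\|_2^2\le\rho^2\,\EE\Big[h_e^2\sup_{|x|\le|h_e|}\Theta_e(H^{e,x})\Big]\le C_M\rho^2s_e.
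\]
Apply \eqref{eq:ES} to $\phi P_\beta$, and use that $C_F(0)-C_F(p)$ is a non-negative quadratic form bounded by $\|F\|_2^2$.
\end{proof}

\subsection{One entry determines the overlap}

For the rest of this section, let
\[
F=\sum_{\beta\in\sI}c_\beta P_\beta:=P_\alpha-\frac1L\sum_{\beta=\alpha+1}^{\alpha+L}P_\beta.
\]
Then $\Tr F=0$ and $\|F-P_\alpha\|_F=L^{-1/2}$. Call a position $\{i,j\}$ \emph{$\delta$-good} for $p$ if $r_i(p),r_j(p)\le\delta$. In the regime $\rho\to0$, we also call every off-diagonal position $\delta$-good.

\begin{lemma}\label{lem:entry}
Fix $L$ and $\epsilon>0$. There is $\delta>0$ such that, for large $n$, every sparse $p$, and every $\delta$-good position $\{i,j\}$,
\[
\big|C_{nF_{ij}}(p)-(1+\One\{i=j\})(1-r_i)(1-r_j)C_F(p)\big|\le\epsilon.
\]
\end{lemma}

\begin{proof}
Call an index $a$ \emph{light} if $r_a\le n^{-1/8}$. All but $n^{7/8}$ indices are light, and Corollary~\ref{cor:inv} applies to $(H,H^p)$ for bounded sets of light indices.

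\emph{Step 1: Light indices.} By permutation invariance and Remark~\ref{rem:cutoff}, each of $n^2\EE F_{ab}F'_{ab}$ and $n^2\EE F_{aa}F'_{bb}$ takes the same value, up to $o(1)$, for all light $a\ne b$. By Lemma~\ref{lem:mom}, both are bounded for all $a,b$. Averaging over $a,b$ identifies the two values:
\[
n^2\EE F_{ab}F'_{ab}=C_F(p)+o(1),\qquad n^2\EE F_{aa}F'_{bb}=\EE[\Tr F\Tr F']+o(1)=o(1).
\]
A rotation by $\pi/4$ in the coordinates $a,b$ takes $2F_{ab}$ to $F_{aa}-F_{bb}$. Therefore $n^2\EE F_{aa}F'_{aa}=2C_F(p)+o(1)$. This proves the lemma, with error $o(1)$, when $i$ and $j$ are light.

\emph{Step 2: Rows of small density.} Let $\phi_\beta=\chi((Q_\beta+Z_\beta^2)/M)$ and $\Phi=\sum_\beta c_\beta\phi_\beta\,nP_\beta$. Given $\epsilon'>0$, Proposition~\ref{prop:tight} and Lemma~\ref{lem:mom} let us fix $M$ so that $\|\Phi_{ab}-nF_{ab}\|_2\le\epsilon'$ for all $a,b$. In \eqref{eq:deriv}, write $R=Z_\beta I+(R-Z_\beta I)$. By Lemma~\ref{lem:mom},
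\begin{equation}\label{eq:dPhi}
\Big\|\partial_e\Phi_{ab}+\sum_\beta c_\beta\phi_\beta Z_\beta\,n(V_eP_\beta+P_\beta V_e)_{ab}\Big\|_2\le C_M\rho+o(1).
\end{equation}
In particular, $\|\partial_e\Phi_{ab}\|_2\le C_M$. Let $p^\circ$ be $p$ with all positions meeting $\{i,j\}$ set to zero. By \eqref{eq:dploc}, \eqref{eq:ES}, and Proposition~\ref{prop:stable},
\begin{equation}\label{eq:remove}
|C_{\Phi_{ij}}(p)-C_{\Phi_{ij}}(p^\circ)|\le C_M(r_i+r_j),\qquad|C_F(p)-C_F(p^\circ)|\le\epsilon'+C_{\epsilon'}\rho^2(r_i+r_j).
\end{equation}
Step~1 applies to $p^\circ$. Choosing $\epsilon'$ and then $\delta$ small proves the lemma when $r_i,r_j\le\delta$.

\emph{Step 3: Arbitrary rows when $\rho\to0$.} Let $i\ne j$ and $k\notin\{i,j\}$. The variables $\phi_\beta(Z_\beta+1)$ are bounded and tend to $0$ in probability. So \eqref{eq:dPhi} gives
\[
\|\partial_{ik}\Phi_{ij}-\Phi_{kj}\|_2=o(1),\qquad\|\partial_{il}\Phi_{kj}\|_2=o(1)\quad\text{for }l\notin\{k,j\}.
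\]
Let $p'$ be $p$ with row $i$ set to zero, and integrate \eqref{eq:dploc} along the segment from $p'$ to $p$. The second estimate shows that $C_{\Phi_{kj}}$ varies by $o(1)$ on this segment. The first then gives
\[
C_{\Phi_{ij}}(p)=C_{\Phi_{ij}}(p')-\sum_{k\notin\{i,j\}}p_{ik}s_{ik}\,C_{\Phi_{kj}}(p')+o(1).
\]
The index $i$ is light for $p'$. For light $k$, Corollary~\ref{cor:inv} for the transposition of $i$ and $k$ gives $C_{\Phi_{kj}}(p')=C_{\Phi_{ij}}(p')+o(1)$. The other $k$ contribute $o(1)$. Thus $C_{\Phi_{ij}}(p)=(1-r_i)C_{\Phi_{ij}}(p')+o(1)$. Repeating this for row $j$ gives
\[
C_{\Phi_{ij}}(p)=(1-r_i)(1-r_j)C_{\Phi_{ij}}(p^\circ)+o(1).
\]
We conclude by Step~1 for $p^\circ$ and the second bound in \eqref{eq:remove}.
\end{proof}

\subsection{The local variance identity}

For a constant $M_1$, define
\begin{equation}\label{eq:f}
\zeta=\frac1\Delta\sum_{\beta\in\sI}c_\beta\lambda_\beta\ge0,\qquad f=\int_0^\zeta\chi(y/M_1)\,dy\in[0,2M_1].
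\end{equation}

\begin{prop}\label{prop:identity}
Let $\epsilon>0$. If $L$ and then $M_1$ are chosen large enough, and then $\delta>0$ small enough, the following holds for large $n$. For every sparse $p$ and every position $e=\{i,j\}$,
\[
\frac{\partial C_f}{\partial p_e}(p)=-2|e|s_e\rho^2\big[(1-r_i)(1-r_j)\,q(p)+\sE_e\big],
\]
where $|\sE_e|\le C$ always, and $|\sE_e|\le\epsilon$ if $e$ is $\delta$-good.
\end{prop}

\begin{proof}
Put $\Gamma=\chi(\zeta/M_1)\,|e|\,nF_{ij}$, so that $\partial_ef=\rho\Gamma$ wherever the eigenvalues indexed by $\sI$ are simple. We claim that
\begin{equation}\label{eq:lin}
\|f(H)-f(H^{e,0})-\rho h_e\Gamma(H^{e,0})\|_2=o(\rho n^{-1/2}),\qquad\|\Gamma(H)-\Gamma(H^{e,0})\|_2=o(1).
\end{equation}
We may assume \eqref{eq:deloc}. Let $\Omega$ be the event that $Q_\beta(H)\le M_0/2$ for all $\beta\in\sI$. Along the segment from $H$ to $H^{e,0}$, eigenvalues move by at most $n^{-3/2+o(1)}=o(\Delta M_0^{-1/2})$. So on $\Omega$ all $Q_\beta$ stay below $M_0$. There $\Gamma$ coincides with a local observable, and hence varies by $O_\prec(n^{-1/2})$. The complement of $\Omega$ has probability $O(\ell^{-50})$. On it we use that, along the segment, $|\Gamma|\le4\ell$ and $f$ is $4\rho\ell$-Lipschitz. H\"older's inequality now gives \eqref{eq:lin}.

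By Lemma~\ref{lem:mom}, $\|\Gamma\|_2\le C$. Hence \eqref{eq:dp} and \eqref{eq:lin} give $\partial C_f/\partial p_e=-\rho^2s_e(C_\Gamma(p)+o(1))$, which proves $|\sE_e|\le C$. Moreover,
\[
|C_F(p)-q(p)|\le3L^{-1/2},\qquad\big|C_\Gamma(p)-|e|^2C_{nF_{ij}}(p)\big|\le C\,\PP(\zeta>M_1)^{1/4}.
\]
The last probability is small for large $M_1$, by Proposition~\ref{prop:tight}(b). Since $|e|^2(1+\One\{i=j\})=2|e|$, Lemma~\ref{lem:entry} completes the proof.
\end{proof}

\begin{cor}[Sensitivity]\label{cor:sens}
We have $\lim_{\Theta\to\infty}\limsup_{n\to\infty}\sup_{p:\,\theta(p)\ge\Theta}q(p)=0$.
\end{cor}

\begin{proof}
Given $\epsilon$, choose $f$ and $\delta\le1/2$ by Proposition~\ref{prop:identity}. Fix $\Theta>0$, suppose that $\theta(p)\ge\Theta/\delta$, and put $p'=(\Theta/\theta(p))\,p$. Every profile on the segment from $0$ to $p'$ is sparse, has all $r_i\le\delta$, and has overlap at least $q(p)$. Since $\sum_e|e|p'_es_e\rho^2=\Theta$, integration gives
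\[
4M_1^2\ge C_f(0)-C_f(p')\ge2\Theta\big(q(p)/4-\epsilon\big).
\]
So $q(p)\le4\epsilon+8M_1^2/\Theta$, and $M_1$ does not depend on $\Theta$.
\end{proof}

This answers Question~\ref{q}. Together with Proposition~\ref{prop:stable}, it proves both ``if'' statements of Theorem~\ref{thm:main}.

\section{The critical window}\label{sec:window}

\subsection{Spreading out a pattern}

Expanding $\sum_{i,j}p_{ij}s_{ij}(1-r_i)(1-r_j)\ge0$ gives $2\sum_ir_i^2\le\sum_ir_i+\frac Cn(\sum_ir_i)^2$. Therefore
\begin{equation}\label{eq:ttheta}
\big(\tfrac12-o(1)\big)\theta(p)\le n\rho^2t(p)\le\theta(p)\qquad\text{if }\sum_ir_i=o(n).
\end{equation}

\begin{lemma}\label{lem:spread}
Let $p^0$ and $p$ be profiles with disjoint supports and $\theta(p^0)+\theta(p)=O(1)$. Suppose either that $\rho\to0$ and $p^0=0$, or that $\max\{r_i(p^0\oplus p):r_i(p)>0\}\to0$. Then
\[
q(p^0\oplus p)=q\big(p^0\oplus t(p)\bp\big)+o(1).
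\]
\end{lemma}

\begin{proof}
Fix $\epsilon$ and take $f$ from Proposition~\ref{prop:identity}. For $y\in[0,1]$ and bounded $w\ge0$, let $c(y,w)$ and $q(y,w)$ be the values of $C_f$ and $q$ at the sparse profile $p^0\oplus yp\oplus\frac w{n\rho^2}\bp$. Write $r_i=r_i(p)$ and
\[
b(y)=\rho^2\sum_{i,j}p_{ij}s_{ij}(1-yr_i)(1-yr_j)\in[0,\theta(p)].
\]
For large $n$, Proposition~\ref{prop:identity} gives
\begin{equation}\label{eq:transport}
\partial_wc=-2q(y,w)+O(\epsilon),\qquad\partial_yc=-2b(y)q(y,w)+O(\epsilon),
\end{equation}
with implicit constants independent of $f$. For the first equation, all but $o(n^2)$ positions join two light indices, and $\sum_e(p^0_e+p_e)=o(n^2)$. For the second, every position in the support of $p$ is good, and its row densities are $yr_i+o(1)$ and $yr_j+o(1)$. The only exceptions are diagonal positions in the case $\rho\to0$, which contribute $O(\rho^2)=o(1)$.

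By \eqref{eq:transport}, $c$ changes by $O(\epsilon)$ along each curve $y\mapsto(y,w+\int_y^1b)$. Thus $c(1,w)=c(0,w+w_0)+O(\epsilon)$, where
\[
w_0=\int_0^1b=n\rho^2t(p)+\frac{\rho^2}3\sum_{i,j}p_{ij}s_{ij}r_ir_j=n\rho^2t(p)+O\Big(\frac{\theta(p)^2}{n\rho^2}\Big)=n\rho^2t(p)+o(1).
\]
Subtract this relation at $w=\omega$ from the one at $w=0$, and use the first equation of \eqref{eq:transport}. Since $\epsilon$ is arbitrary, we obtain for each fixed $\omega>0$
\[
\int_0^\omega q(1,w)\,dw=\int_0^\omega q(0,w_0+w)\,dw+o(1).
\]
By \eqref{eq:ES} and Proposition~\ref{prop:stable}, $|q(y,w)-q(y,w')|\le\epsilon'+C_{\epsilon'}|w-w'|$ for every $\epsilon'>0$ and large $n$. Divide by $\omega$, let $n\to\infty$, and then let $\omega\to0$.
\end{proof}

\subsection{Nondegeneracy: Proof of Theorem~\ref{thm:main}}

For $T\subseteq[n]$, let $\One_T$ be the profile that resamples all positions meeting $T$.

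\begin{lemma}\label{lem:full}
If $\rho\asymp1$ and $|T|$ is bounded, then $\liminf_nq(\One_T)>0$.
\end{lemma}

\begin{proof}
Let $N=|T|\ge1$. By Proposition~\ref{prop:rows} and Remark~\ref{rem:cutoff}, we may assume that the entries meeting $T$ are Gaussian. Let $\mu_\gamma$ and $u_\gamma$ be the eigenvalues and eigenvectors of the minor indexed by $T^c$, and put $\Pi=\sum_{\alpha\le\gamma<\alpha+N}u_\gamma u_\gamma^\top$. The quantity $q(\One_T)$ is the squared norm of the conditional expectation of $P_\alpha$ given this minor. Hence $\EE\|\Pi v_\alpha\|^2\le\sqrt{Nq(\One_T)}$, and it suffices to bound $\|\Pi v_\alpha\|$ below with probability bounded away from zero.

The eigenvalue equation gives
\[
(\lambda_\alpha-\mu_\gamma)\langle u_\gamma,v_\alpha\rangle=\sum_{a\in T}\xi_{\gamma a}(v_\alpha)_a,\qquad\xi_{\gamma a}=\sum_{k\notin T}h_{ak}(u_\gamma)_k.
\]
By interlacing, $0\le\lambda_\alpha-\mu_\gamma\le\lambda_\alpha-\lambda_{\alpha+2N}$ for the $N$ indices $\gamma$ in question, and $n(\lambda_\alpha-\lambda_{\alpha+2N})$ is tight. Given the minor, $\sqrt n\,\xi$ is an $N\times N$ Gaussian matrix with covariance between $c_1I$ and $c_2I$, so the norm of its inverse is tight. Finally, for $a\in T$ we have $\EE n(v_\alpha)_a^2\to1$ by Corollary~\ref{cor:inv}. By Lemma~\ref{lem:mom} and the Paley-Zygmund inequality, $n(v_\alpha)_a^2\ge1/2$ with probability bounded away from zero. These three facts prove the claim.
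\end{proof}

\begin{prop}\label{prop:nondeg}
If $\theta(p)\asymp1$, then $0<\liminf_nq(p)\le\limsup_nq(p)<1$.
\end{prop}

\begin{proof}
We pass to subsequences freely.

\emph{Upper bound.} It suffices to find, for each fixed $k$, profiles $p^1,\dots,p^k$ with $q(p^b)\ge q(p)-o(1)$ and $\theta(p^1\oplus\dots\oplus p^k)\ge ck$, where $c>0$ does not depend on $k$. Indeed, for large $k$, Corollary~\ref{cor:sens} and \eqref{eq:ES} then give
\[
\tfrac12\le1-q(p^1\oplus\dots\oplus p^k)\le k(1-q(p))+o(1).
\]
If $\rho\to0$ or $\max_ir_i\to0$, take every $p^b=t(p)\bp$, and use Lemma~\ref{lem:spread} and \eqref{eq:ttheta}. Otherwise $\rho\asymp1$ and $r_a\asymp1$ for some $a$. Let $p^b$ equal $r_a$ on row $b$ and zero elsewhere, and let $p|_a$ be the restriction of $p$ to row $a$. Apply Proposition~\ref{prop:rows}, with $T=\{a,b\}$, to the pair $(H,H^{p|_a})$ and to the pair $(H,H^{p^b})$ with the labels $a,b$ exchanged. This gives $q(p^b)=q(p|_a)+o(1)\ge q(p)-o(1)$.

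\emph{Lower bound.} If $\rho\to0$, let $T=\emptyset$. Otherwise let $T=\{a:r_a>1/\log n\}$, which has $O(\log n)$ elements. By Proposition~\ref{prop:stable}, we may set $p$ to zero on $T\times T$. By Proposition~\ref{prop:rows}, applied to one row at a time, we may then replace $p$ on $\{a\}\times T^c$ by the constant $r_a$, for each $a\in T$. Both operations change $q$ by $o(1)$. Call this part of the profile $p^0$. Lemma~\ref{lem:spread}, applied to the remaining part, gives
\[
q(p)=q(p^0\oplus u\bp)+o(1)\quad\text{for some }u=O(1/(n\rho^2)).
\]
The set $T_0=\{a\in T:r_a>1/3\}$ has bounded size, and $p^0\oplus u\bp\le\One_{T_0}\oplus p'$ for a profile $p'\le1/2$ with $\theta(p')=O(1)$.

By \eqref{eq:hoeffding}, there is a random set $\sS$ of positions such that $q(\tilde p)=\EE\prod_{e\in\sS}(1-\tilde p_e)$ for every profile $\tilde p$. With probability $q(\One_{T_0})\ge c_0>0$, no position in $\sS$ meets $T_0$. This is Lemma~\ref{lem:full}, and is trivial if $T_0=\emptyset$. By Proposition~\ref{prop:stable}, we can fix $\delta\in(0,1)$ with $q(\delta p')\ge1-c_0/4$. By Markov's inequality, with probability at least $1-c_0/2$ we have $\prod_{e\in\sS}(1-\delta p'_e)\ge1/2$. In that case $\sum_{e\in\sS}p'_e\le1/\delta$, and so $\prod_{e\in\sS}(1-p'_e)\ge e^{-2/\delta}$. Hence $q(\One_{T_0}\oplus p')\ge\frac12c_0e^{-2/\delta}$.
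\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $p=\One_A$. Every subsequence has a further subsequence on which $\theta(p)$ tends to $0$, to $\infty$, or to a positive finite limit. Proposition~\ref{prop:stable}, Corollary~\ref{cor:sens}, and Proposition~\ref{prop:nondeg} show that $q(p)$ then tends to $1$, tends to $0$, or stays away from both, respectively.
\end{proof}

\subsection{Universality: Proofs of Theorem~\ref{thm:window} and Corollary~\ref{cor:dyn}}

\begin{proof}[Proof of Theorem~\ref{thm:window} and Corollary~\ref{cor:dyn}(a)]
The Hermite expansion of $P_\alpha(H_*)$ gives $q_*(u)=\sum_ka_k(1-u)^k$, with $a_k\ge0$ and $\sum_ka_k=1$. Thus $q_*$ is non-increasing and $|dq_*/du|\le1/u$. We claim that
\begin{equation}\label{eq:flat}
q(u\bp)=q_*(u)+o(1)\qquad\text{if }n\rho^2u\asymp1.
\end{equation}

Fix $\epsilon$, take $f$ from Proposition~\ref{prop:identity}, and let $C^*_f(u)=\EE f(H_*)f(H_*^{(u)})$. By Proposition~\ref{prop:tight}(a), inserting the cutoffs $\chi(Q_\beta/M_0)$ costs $o(1)$. So Proposition~\ref{prop:compare} gives $C_f(u\bp)=C_f^*(u)+o(1)$ whenever $n\rho^2u=O(1)$. The function $f$ is Lipschitz, with gradient $\chi(\zeta/M_1)F/\Delta$ almost everywhere. For $L$ and $M_1$ large, Gaussian integration by parts therefore gives
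\[
\frac d{du}C^*_f(u)=-\frac2{(n+1)\Delta^2}\,\EE\big[\chi(\zeta/M_1)\chi(\zeta'/M_1)\Tr FF'\big]=-2n\rho^2\big(q_*(u)+O(\epsilon)\big).
\]
By \eqref{eq:transport}, $C_f(u\bp)$ satisfies the same equation with $q(u\bp)$ in place of $q_*(u)$. Since $\epsilon$ is arbitrary, the integrals of these two overlaps over any fixed interval of $w=n\rho^2u$ differ by $o(1)$. Both overlaps are asymptotically equicontinuous in $w$ on compact subsets of $(0,\infty)$, which proves \eqref{eq:flat}.

Combine \eqref{eq:flat} with the monotonicity of $q_*$, Proposition~\ref{prop:stable}, Corollary~\ref{cor:sens}, and Proposition~\ref{prop:nondeg}. We find that $q_*(u)\to0$ if and only if $n\rho^2u\to\infty$, and that $q_*(u)\to1$ if and only if $n\rho^2u\to0$. The overlap of $W(0)$ and $W(t)$ is $q_*(1-e^{-t})$, so this proves Corollary~\ref{cor:dyn}(a).

For Theorem~\ref{thm:window}, let $p=\One_A$. By \eqref{eq:ttheta}, $n\rho^2t_A\asymp\theta(p)$. If $\theta(p)$ tends to $0$ or $\infty$, both overlaps have the same limit. If $\theta(p)\asymp1$, then Lemma~\ref{lem:spread}, \eqref{eq:flat}, and $|dq_*/du|\le1/u$ give
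\[
q(p)=q(t_A\bp)+o(1)=q_*(1-e^{-t_A})+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dyn}(b) and (c)]
For (b), every union of $k$ blocks has between $k\nu/2$ and $k\nu$ elements. Apply Theorem~\ref{thm:main} to the unions with the largest and the smallest overlap.

For (c), condition on the number $N_e$ of rings of the block containing $e$, and let $p_e=1-e^{-\tau N_e}$. A Hermite polynomial of degree $k\ge1$ in $h_e$ is damped by the factor $e^{-k\tau N_e}\le1-p_e$. So the conditional overlap is at most $q(p)$, computed for $H_*$. With $y=1-e^{-\tau}$ and $x=\eta ty$, we have
\[
\EE p_e=1-e^{-x},\qquad\Var p_e=e^{-2x}(e^{xy}-1)\le y\,\EE p_e.
\]
Thus $\Sigma=\sum_{i,j}p_{ij}$ satisfies $\EE\Sigma/k_*\to\infty$ and $\Var\Sigma\le\nu y\,\EE\Sigma=O(k_*\EE\Sigma)$. Hence $\theta(p)\to\infty$ in probability, and Corollary~\ref{cor:sens} applies.
\end{proof}

\addcontentsline{toc}{section}{References}
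\begin{thebibliography}{CEHK24}
\small
\bibitem[AEK17]{AEK} O.~Ajanki, L.~Erd\H{o}s, and T.~Kr\"uger. Universality for general Wigner-type matrices. \emph{Probab. Theory Related Fields}, 169, 2017.
\bibitem[BKY17]{BKY} R.~Bauerschmidt, A.~Knowles, and H.-T.~Yau. Local semicircle law for random regular graphs. \emph{Comm. Pure Appl. Math.}, 70, 2017.
\bibitem[BLZ20]{BLZ} C.~Bordenave, G.~Lugosi, and N.~Zhivotovskiy. Noise sensitivity of the top eigenvector of a Wigner matrix. \emph{Probab. Theory Related Fields}, 177, 2020.
\bibitem[BMM22]{BMM} S.~Bobkov, A.~Marsiglietti, and J.~Melbourne. Concentration functions and entropy bounds for discrete log-concave distributions. \emph{Combin. Probab. Comput.}, 31, 2022.
\bibitem[Bou22]{Bou} P.~Bourgade. Extreme gaps between eigenvalues of Wigner matrices. \emph{J. Eur. Math. Soc.}, 24, 2022.
\bibitem[CEHK24]{CEHK} G.~Cipolloni, L.~Erd\H{o}s, J.~Henheik, and O.~Kolupaiev. Eigenvector decorrelation for random matrices. arXiv:2410.10718.
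\bibitem[CES21]{CES} G.~Cipolloni, L.~Erd\H{o}s, and D.~Schr\"oder. Eigenstate thermalization hypothesis for Wigner matrices. \emph{Comm. Math. Phys.}, 388, 2021.
\bibitem[Cha14]{Cha} S.~Chatterjee. \emph{Superconcentration and Related Topics}. Springer, 2014.
\bibitem[EYY11]{EYYb} L.~Erd\H{o}s, H.-T.~Yau, and J.~Yin. Universality for generalized Wigner matrices with Bernoulli distribution. \emph{J. Comb.}, 2, 2011.
\bibitem[EYY12]{EYY} L.~Erd\H{o}s, H.-T.~Yau, and J.~Yin. Rigidity of eigenvalues of generalized Wigner matrices. \emph{Adv. Math.}, 229, 2012.
\bibitem[FR01]{FR} P.~Forrester and E.~Rains. Interrelationships between orthogonal, unitary and symplectic matrix ensembles. In \emph{Random Matrix Models and Their Applications}, MSRI Publ.~40, 2001.
\bibitem[GT05]{GT} F.~G\"otze and A.~Tikhomirov. The rate of convergence for spectra of GUE and LUE matrix ensembles. \emph{Cent. Eur. J. Math.}, 3, 2005.
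\bibitem[Gus05]{Gus} J.~Gustavsson. Gaussian fluctuations of eigenvalues in the GUE. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 41, 2005.
\bibitem[HK26]{HK} J.~Henheik and A.~Knowles. Optimal eigenstate thermalization by relabelling. arXiv:2612.50453.
\bibitem[Joh26]{Joh} S.~G.~G.~Johnston. Log-concavity and concentration bounds for $\beta$-ensemble gaps. arXiv:2601.04869.
\bibitem[KY17]{KY} A.~Knowles and J.~Yin. Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields}, 169, 2017.
\bibitem[Lat99]{Lat} R.~Lata{\l}a. On the equivalence between geometric and arithmetic means for log-concave measures. In \emph{Convex Geometric Analysis}, MSRI Publ.~34, 1999.
\bibitem[LX25]{LX} B.~Landon and T.~Xian. Edge homogenization of Dyson Brownian motion and applications. arXiv:2509.14192.
\bibitem[O'R10]{OR} S.~O'Rourke. Gaussian fluctuations of eigenvalues in Wigner random matrices. \emph{J. Stat. Phys.}, 138, 2010.
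\bibitem[RRV11]{RRV} J.~Ram\'irez, B.~Rider, and B.~Vir\'ag. Beta ensembles, stochastic Airy spectrum, and a diffusion. \emph{J. Amer. Math. Soc.}, 24, 2011.
\bibitem[Tao13]{Tao} T.~Tao. The asymptotic distribution of a single eigenvalue gap of a Wigner matrix. \emph{Probab. Theory Related Fields}, 157, 2013.
\bibitem[TV11]{TV} T.~Tao and V.~Vu. Random matrices: universality of local eigenvalue statistics. \emph{Acta Math.}, 206, 2011.
\bibitem[ZK26]{ZK} X.~Zhu and D.~Kunisky. Generalized noise sensitivity of eigenvectors: All eigenvectors, inhomogeneous variance profiles, and dependent resampling. arXiv:2602.15994.
\end{thebibliography}

\appendix
\section{A single GOE gap: Proof of Lemma~\ref{lem:goe}}\label{app}

Gaps at a prescribed bulk index are studied in \cite{Tao,Joh}, and \cite{Joh} also uses the log-concavity of their laws. We need uniformity over all indices. A factor $1+O(1/n)$ is irrelevant, so we work with $\GOE(n)/\sqrt n$. By symmetry we assume $\beta\le n/2$. Let $\sN(E)$ be the number of eigenvalues above $E$, so that
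\begin{equation}\label{eq:gapint}
g_\beta=\int\One\{\sN(E)=\beta\}\,dE.
\end{equation}

\emph{Step 1: Reduction.} The ordered eigenvalues have a log-concave joint density, so $g_\beta$ has a log-concave law by Pr\'ekopa's theorem. A non-negative variable $g$ with a log-concave law satisfies $\PP(g\le\delta\,\EE g)\le C\delta$, with an absolute constant $C$ \cite{Lat}. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\EE g_\beta\ge c\Delta_\beta\qquad\text{and}\qquad\PP(g_\beta\le C\Delta_\beta)\ge\tfrac12,
\end{equation}
since the second bound then forces $\EE g_\beta\lesssim\Delta_\beta$. For fixed $\beta$, the variable $n^{2/3}g_\beta$ converges in law to a gap of the stochastic Airy operator, which is almost surely positive and finite \cite{RRV}. So we may assume that $\beta$ exceeds a large constant.

\emph{Step 2: The law of $\sN(E)$ is log-concave.} Merge the spectra of two independent GOE matrices into one set $z$ of $2n$ points, and let $S$ index the points from the first matrix. Write $V$ for the absolute value of the Vandermonde determinant, and $w_i=\prod_{j\ne i}|z_i-z_j|$. Given $z$, the probability of $S$ is proportional to
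\[
V(z_S)V(z_{S^c})=V(z)\,V(z_S)^2\prod_{i\in S}w_i^{-1}.
\]
By the Cauchy-Binet formula, the conditional generating function of $\sN_1=\#\{i\in S:z_i>E\}$ is proportional to $\det(A_0+yA_1)$. Here $A_0$ and $A_1$ are the sums of the positive semidefinite matrices $(z_i^{a+b}/w_i)_{0\le a,b<n}$ over $z_i\le E$ and over $z_i>E$, and $A_0+A_1$ is positive definite. Simultaneous diagonalization shows that, given $z$, the variable $\sN_1$ is distributed as a sum of independent Bernoulli variables. In particular, it is unimodal.

If $z$ has $2k$ points above $E$, this conditional law is also symmetric about $k$. So it gives at least as much mass to $k$ as to $k-1$. Integrating over $z$, we find that the positive numbers $\pi_k=\PP(\sN(E)=k)$, $0\le k\le n$, satisfy $\pi_k^2\ge\pi_{k-1}\pi_{k+1}$.

\emph{Step 3: Point probabilities.} Let $\mu$ and $\sigma^2$ be the mean and variance of $\sN(E)$, and suppose that $\sigma$ is large. Log-concavity gives $\pi_k\le C/\sigma$ for all $k$ \cite[Theorem 1.1]{BMM}. Hence $\EE|\sN(E)-\mu|\ge c\sigma$. The positive and negative parts of $\sN(E)-\mu$ have equal means, and second moments at most $\sigma^2$. So, for suitable constants, each of the two ranges $c\sigma\le\pm(k-\mu)\le C\sigma$ has probability at least $c$, and thus contains a point of mass $\gtrsim1/\sigma$. By unimodality,
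\begin{equation}\label{eq:point}
\pi_k\lesssim1/\sigma\quad\text{for all }k,\qquad\pi_k\gtrsim1/\sigma\quad\text{for }|k-\mu|\le c\sigma.
\end{equation}

\emph{Step 4: Mean and variance.} For the GUE, the counting function has mean $n\int_E^2\varrho+O(1)$ \cite{GT}. Its variance is asymptotic to $\frac1{2\pi^2}\log(n(2-E)^{3/2})$ when $E\ge-1$ and $n(2-E)^{3/2}\to\infty$ \cite[Lemma 2.3]{Gus}. We transfer these facts as in \cite{OR}. The even-numbered points in the union of independent $\GOE(n)$ and $\GOE(n+1)$ spectra form a GUE spectrum \cite{FR}. By Cauchy interlacing, the GUE counting function can therefore be coupled to lie within $O(1)$ of the average of two independent copies of $\sN(E)$. So the mean estimate holds for $\sN(E)$, and the variance estimate holds up to a constant factor. For $E=\bl_\beta+x\Delta_\beta$ with $|x|\le\sqrt\beta$, we obtain
\[
\sigma\asymp\sqrt{\log\beta},\qquad\beta-\mu=a(E)\,x+O(1)\quad\text{with }a(E)\asymp1.
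\]

\emph{Step 5: Conclusion.} By \eqref{eq:point}, $\PP(\sN(E)=\beta)\gtrsim1/\sqrt{\log\beta}$ for $|x|\le c\sqrt{\log\beta}$. With \eqref{eq:gapint}, this gives the first bound in \eqref{eq:goal}. By Chebyshev's inequality, with probability at least $3/4$ both $\lambda_\beta$ and $\lambda_{\beta+1}$ lie in the interval $|x|\le C\sqrt{\log\beta}$. By \eqref{eq:point}, the part of the integral \eqref{eq:gapint} over this interval has expectation $O(\Delta_\beta)$. Markov's inequality gives the second bound in \eqref{eq:goal}. \qed

\end{document}
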